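\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rs}{R^{\star}}
\newcommand{\Rh}{\hat{R}_m}
\newcommand{\Rc}{R^{\mathrm{conj}}_m}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Linear Capacity of Private Retrieval from Coded and Colluding Servers for Large Libraries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval (PIR) of one out of $m$ files, stored on $n$ servers with an $(n,k)$ generalized Reed--Solomon code, when any $t\le n-k$ servers may collude. The star product scheme has rate $\Rs=1-(k+t-1)/n$. It was conjectured that the capacity exceeds this rate only by a term that decays geometrically in $m$, with ratio $1-\Rs$. We show that the capacity of linear schemes follows a different law. For all parameters it lies between $\Rh-1/n$ and $\Rh+(32/(m\Rh))^2$, where $\Rh$ is the positive solution of $R=\Rs+k(t-1)/(n^2(m-1)R)$. For $\Rs$ bounded away from zero, this determines the linear capacity up to $O(1/n+1/m^2)$. In large systems the gain over the star product scheme is of order $1/m$, and for $k=t=n/2$ the linear capacity behaves like $1/(2\sqrt m)$, exceeding the conjectured value by an unbounded factor. The scheme mixes star product queries of reduced degree with random invertible matrices. The converse holds for every linear scheme and is based on the Forney indices of a convolutional code defined by the queries. Both extend to Byzantine and unresponsive servers.
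\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{CKGS}, a user downloads one of $m$ files from $n$ servers while keeping its index secret. The best possible ratio of file size to download is called the capacity. It is known for replicated storage without collusion \cite{SJ}, for replicated storage with $t$ colluding servers \cite{SJT}, and for $(n,k)$ MDS-coded storage without collusion \cite{BU}. For storage that is both coded and subject to collusion, the standard construction is the star product scheme of Freij-Hollanti \emph{et al.} \cite{FGHK}. With generalized Reed--Solomon (GRS) codes its rate is $\Rs=1-(k+t-1)/n$ for every $m$. The same paper conjectured that the capacity is
\begin{equation}\label{eq:conj}
\Rc=\frac{\Rs}{1-(1-\Rs)^m}\ ,
\end{equation}
which agrees with all three known cases.

According to \eqref{eq:conj}, almost nothing can be gained over the star product scheme once the library holds more than a few multiples of $1/\Rs$ files. This makes $\Rs$ the natural benchmark for schemes built on star products. The private streaming scheme of Holzbaur \emph{et al.} \cite{HFWH} is an example: its rate is bounded in terms of the optimal rate of coded PIR with collusion, and is then compared with the conjectured asymptotic value $\Rs$.

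Sun and Jafar \cite{SJC} disproved \eqref{eq:conj} for $(m,n,k,t)=(2,4,2,2)$. Sun \emph{et al.} \cite{STXZ} extended their example to $m=t=2$ and all $n\ge k+2$, found the linear capacity when in addition $k=2$, and gave a scheme with small error probability for $t\geq 3$. In the other direction, \eqref{eq:conj} is an upper bound for linear schemes of \emph{full support-rank} \cite{HFLH}, and it is attained in that class when $n\ge kt$ \cite{DE,HFLH,SZ}. The capacity of unrestricted linear PIR was left open in \cite{HFLH}. In particular, these results do not tell whether \eqref{eq:conj} is approximately correct for libraries with many files.

We show that it is not, and we find the expression that replaces it. Put $\kappa=k/n$ and $\tau=(t-1)/n$, and let
\begin{equation}\label{eq:Rhat}
\Rh=\frac12\left(\Rs+\sqrt{(\Rs)^2+\frac{4\kappa\tau}{m-1}}\right) .
\end{equation}
Our contributions are as follows.
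\begin{itemize}
\item We give a linear scheme with perfect privacy and zero error whose rate approaches $\Rh$ rounded down to a multiple of $1/n$ (Theorems~\ref{thm:scheme} and~\ref{thm:main}).
\item We prove that no linear scheme for GRS-coded storage has rate above $\Rh+(32/(m\Rh))^2$. No condition is placed on the rank of the queries, the number of stripes or the field (Theorems~\ref{thm:converse} and~\ref{thm:main}).
\item For $\Rs$ bounded away from zero, the linear capacity is therefore
\[
\Rs+\frac{\kappa\tau}{m\Rs}+O\left(\frac1{m^2}+\frac1n\right).
\]
For $k=t=n/2$ it is $1/(2\sqrt m)+O(1/m+1/n)$. The conjectured value \eqref{eq:conj} is thus exceeded for every $m\geq3$, and by a factor that grows like $\sqrt n$ when $m=n$.
\end{itemize}
The converse concerns linear schemes and GRS codes, and for small $m$ the two bounds do not meet.

Several ingredients have earlier sources. Randomizing the basis of each server's query space separately is an idea of \cite{SJC}. The parameter count behind our scheme is the one for rational curves through general points of a Grassmannian, see \cite{BP}. The passage from approximate to perfect privacy is a variant of an argument of Alon, Goldreich and Mansour \cite{AGM}. Induction on the number of files is the usual starting point of PIR converses \cite{SJ,BU,SJC}; here it is applied to a whole family of subcodes of a convolutional code.

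Section~\ref{sec:prelim} fixes the model. The scheme is described in Section~\ref{sec:scheme}, and the upper bounds are derived in Section~\ref{sec:upper}. Section~\ref{sec:capacity} combines the two, and Section~\ref{sec:byz} treats Byzantine servers and streaming. One estimate is deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $[a]=\{1,\dots,a\}$ and $x^+=\max\{x,0\}$. The field $\F$ has $q$ elements. Throughout, $k,t\ge1$, $m\ge2$ and $n\ge k+t$, and
\[
\nu=n-k-t+1\ ,\qquad \Rs=\frac{\nu}{n}=1-\kappa-\tau\ .
\]
We use the Schwartz--Zippel lemma \cite{Schwartz}: a nonzero polynomial of degree at most $D$ vanishes at a uniformly random point with probability at most $D/q$.

\subsection{Convolutional Codes}

By a \emph{convolutional code} we mean any $\F[z]$-submodule $\cM$ of $\F[z]^a$. The degree of a vector is the largest degree of its entries, and $\cM_{<r}$ is the $\F$-space of codewords of degree less than $r$. For a set $V$ of polynomial vectors, $V(\alpha)=\{v(\alpha):v\in V\}$.

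\begin{lemma}[{\cite{Forney}, \cite[Sec.~6.3]{Kailath}}]\label{lem:forney}
A convolutional code $\cM$ of rank $\rho$ has a basis $b_1,\dots,b_\rho$, of degrees $e_1,\dots,e_\rho$, such that $\deg\sum_l u_lb_l=\max_l(\deg u_l+e_l)$ for all $u_1,\dots,u_\rho\in\F[z]$. In particular,
\[
\dim\cM_{<r}=\sum_{l=1}^{\rho}(r-e_l)^+\ .
\]
\end{lemma}

We call the $e_l$ the \emph{(Forney) indices} of $\cM$. The subcode generated by $\cM_{<r}$ has the basis $\{b_l:e_l<r\}$, and its indices are the $e_l$ that are less than $r$.

\subsection{Linear PIR}

Each file consists of $\ell$ stripes, and each stripe is a polynomial of degree less than $k$. The library is the column vector $X=(X^1,\dots,X^m)\in\F[z]^{m\ell}_{<k}$. The storage code is a GRS code with distinct evaluation points $\alpha_1,\dots,\alpha_n\in\F$. Its column multipliers are known and can be divided out, so we assume that server $j$ stores $X(\alpha_j)\in\F^{m\ell}$.

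A \emph{query} is a matrix $Q_j$ with $m\ell$ columns, and the response to it is $Q_jX(\alpha_j)$. The response takes $\rk Q_j$ symbols to transmit. A tuple $(Q_1,\dots,Q_n)$ is \emph{$i$-decodable} if its responses determine $X^i$, that is, if $X^i=0$ whenever all responses vanish.

\begin{definition}\label{def:pir}
A \emph{linear PIR scheme} consists of probability distributions $p^1,\dots,p^m$ on query tuples such that
\begin{enumerate}
\item $p^i$ is supported on $i$-decodable tuples;
\item for every set $\cT$ of $t$ servers, the marginal $p^i_\cT$ does not depend on $i$.
\end{enumerate}
Its \emph{rate} is $R=k\ell/\sum_j\E\rk Q_j$. The \emph{linear capacity} $C_m$ is the supremum of the rates over all $\ell$ and all linear schemes.
\end{definition}

Let $\F'$ be an extension of $\F$ of degree $w$. A group of $w$ stripes can be viewed as one stripe over $\F'$, and this is compatible with evaluation at the $\alpha_j$. Hence a linear scheme over $\F'$ is a linear scheme over $\F$ of the same rate, and in constructions we may take $q$ as large as we like.

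\subsection{Star Product PIR}

The scheme of \cite{FGHK} uses $\ell=\nu$ stripes. The user draws a $k\times m\ell$ matrix $H(z)$ of uniformly random polynomials of degree less than $t$. Server $j$ receives $H(\alpha_j)$ plus a fixed matrix supported on the columns of the desired file. Any $t$ of these queries are jointly uniform. The interference $H(z)X(z)$ has degree less than $k+t-1$, which leaves room for $\nu$ desired symbols in each of the $k$ rows. The rate is $\Rs$.

\section{PIR from Mixed Star Product Queries}\label{sec:scheme}

Lowering the degree of $H$ by $s$ makes room for $s$ more desired symbols per row. The price is that the queries of $t$ servers satisfy $s$ parity checks on the undesired files. In this section we show that these checks can be hidden by changing the basis of each query independently.

Fix an integer $s$ with $0\le s\le t-1$, put $\ell=\nu+s$ and $d=(m-1)\ell$, and assume that
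\begin{equation}\label{eq:cond}
sd\le k(t-1)\ .
\end{equation}

\subsection{Query}

To retrieve $X^i$, the user draws the following independently and uniformly:
\begin{itemize}
\item a $k\times d$ matrix $H(z)$ of polynomials of degree less than $t-s$;
\item for each $j\in[n]$, a matrix $B_j\in\F^{k\times\ell}$ and an invertible matrix $G_j\in\F^{k\times k}$.
\end{itemize}
Server $j$ receives
\begin{equation}\label{eq:query}
Q_j=G_j\big(\,B_j\mid H(\alpha_j)\,\big)\ ,
\end{equation}
where $B_j$ is placed in the columns of file $i$ and $H(\alpha_j)$ in the remaining columns.

\subsection{Response and Decoding}

After multiplying the $j$-th response by $G_j^{-1}$, the user holds
\begin{equation}\label{eq:resp}
B_jX^i(\alpha_j)+Z(\alpha_j)\ ,\qquad j\in[n]\ .
\end{equation}
Here $Z$ is the product of $H$ with the undesired files. It has degree less than $k+t-s-1=n-\ell$.

\begin{lemma}\label{lem:dec}
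The queries \eqref{eq:query} are $i$-decodable with probability at least $1-k\ell/q$.
\end{lemma}
\begin{IEEEproof}
View \eqref{eq:resp} as a linear map applied to $(X^i,Z)\in\F[z]^\ell_{<k}\times\F[z]^k_{<n-\ell}$. Domain and range both have dimension $kn$, and the determinant is a polynomial of degree at most $k\ell$ in the entries of the $B_j$. It suffices to find one choice for which the map is injective.

As in \cite{FGHK}, let the entry $(u,v)$ of $B_j$ be $1$ if $j\equiv u+v \pmod n$, and $0$ otherwise. Row $u$ of $B_j$ vanishes for $n-\ell$ servers, and these determine the $u$-th entry of $Z$. Subtracting $Z$ reveals stripe $v$ of $X^i$ at the $k$ distinct servers $v+1,\dots,v+k$ (modulo $n$). This determines $X^i$.
\end{IEEEproof}

\subsection{Privacy}

\begin{lemma}\label{lem:mix}
For every set $\cT$ of $t$ servers, $(Q_j)_{j\in\cT}$ is within total variation distance $t(sd+k)/q$ of the uniform distribution on $(\F^{k\times m\ell})^t$.
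\end{lemma}
\begin{IEEEproof}
The matrices $G_jB_j$ are jointly uniform and independent of $H$ and the $G_j$. We therefore only consider $(G_jH(\alpha_j))_{j\in\cT}$.

There are nonzero constants $\lambda_j$ such that a word $(c_j)_{j\in\cT}$ is the evaluation of a polynomial of degree less than $t-s$ if and only if $\sum_j\lambda_j\alpha_j^uc_j=0$ for $0\le u<s$. For $A=(A_j)_{j\in\cT}$ with $A_j\in\F^{k\times d}$, let $\cZ_A$ be the space of tuples $(x_j)_{j\in\cT}$ of row vectors in $\F^k$ with
\begin{equation}\label{eq:syz}
\sum_{j\in\cT}\lambda_j\alpha_j^u\,x_jA_j=0\ ,\qquad 0\le u<s\ .
\end{equation}
These are $sd$ scalar equations. Call $A$ \emph{regular} if, for every $j_0\in\cT$, the system has rank $sd$ already in the unknowns $(x_j)_{j\ne j_0}$.

For each $j_0$, some $A$ satisfies this rank condition. This is trivial for $s=0$. Otherwise, list the $d$ columns with $s$ consecutive copies of each, and deal the list cyclically to the $t-1$ servers other than $j_0$. Every column goes to $s$ distinct servers, and by \eqref{eq:cond} no server gets more than $k$ columns. Let the nonzero rows of $A_j$ be the unit vectors of the columns dealt to $j$. Then \eqref{eq:syz} splits into $d$ nonsingular Vandermonde systems of size $s$. Applying the Schwartz--Zippel lemma to one minor for each $j_0$, we see that at most a fraction $tsd/q$ of all $A$ is not regular.

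Let $A$ be regular. Then $\dim\cZ_A=tk-sd$, and each coordinate $x_j$ of a uniform element of $\cZ_A$ is uniform on $\F^k$. There are thus $q^{k(tk-sd)}$ tuples $(W_j)_{j\in\cT}$ of $k\times k$ matrices whose $k$ rows, read across $j$, lie in $\cZ_A$. In at least a fraction $1-tk/q$ of them, all $W_j$ are invertible. For such a tuple, the event that $G_j^{-1}=W_j$ for all $j\in\cT$ has probability at least $q^{-tk^2}$. Independently, the event that $H(\alpha_j)=W_jA_j$ for all $j\in\cT$ has probability $q^{-kd(t-s)}$. Hence
\[
\Pr\big[G_jH(\alpha_j)=A_j\ \forall j\in\cT\big]\ge\Big(1-\frac{tk}{q}\Big)q^{k(tk-sd)-tk^2-kd(t-s)}=\Big(1-\frac{tk}q\Big)q^{-kdt}\ ,
\]
and the claim follows.
\end{IEEEproof}

The next lemma removes the remaining leakage. Its loss does not depend on the number of possible queries.

\begin{lemma}\label{lem:exact}
Let $p^i$, $i\in[m]$, be distributions on $i$-decodable tuples, each with expected download at most $D$. Suppose that $\|p^i_\cT-p^1_\cT\|_1\le\delta$ for all $i$ and all sets $\cT$ of at most $t$ servers. Then there is a linear PIR scheme with expected download at most $D+3^nnm^2\ell\delta$.
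\end{lemma}
\begin{IEEEproof}
For $|\cU|\le t$, let $\zeta^i_\cU$ be the signed measure on query tuples that equals $p^i_\cU-p^1_\cU$ on the coordinates in $\cU$ and puts the identity matrix in all other coordinates. Define
\[
\xi^i=\sum_{|\cV|\le t}\ \sum_{\cU\subseteq\cV}(-1)^{|\cV\setminus\cU|}\zeta^i_\cU\ .
\]
Let $|\cT|=t$. The $\cT$-marginal of $\zeta^i_\cU$ depends only on $\cU\cap\cT$, so the inner sum has zero $\cT$-marginal unless $\cV\subseteq\cT$. By M\"obius inversion, the terms with $\cV\subseteq\cT$ add up to $\zeta^i_\cT$. Hence $\xi^i$ has $\cT$-marginal $p^i_\cT-p^1_\cT$ and total mass zero. Moreover, $\|\xi^i\|_1\le3^n\delta$.

Put $\eta=\sum_i|\xi^i|$ and
\[
\tilde p^{\,i}=\frac{p^i-\xi^i+\eta}{1+\|\eta\|_1}\ .
\]
This is a probability distribution. Its $\cT$-marginal is proportional to $p^1_\cT+\eta_\cT$ and so does not depend on $i$. Every tuple in the support of $\eta$ contains at least $n-t\ge k$ identity matrices and therefore determines the whole library. Finally, the nonnegative measure $\eta-\xi^i$ has mass at most $m3^n\delta$, and no tuple downloads more than $nm\ell$ symbols.
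\end{IEEEproof}

\subsection{Performance}

\begin{theorem}\label{thm:scheme}
Let $s$ be an integer with $0\le s\le t-1$ and $(m-1)s(\nu+s)\le k(t-1)$. Then
\[
C_m\ge\frac{\nu+s}{n}=\Rs+\frac sn\ .
\]
\end{theorem}
\begin{IEEEproof}
Let $p^i$ be the distribution of \eqref{eq:query}, conditioned on $i$-decodability. By Lemmas~\ref{lem:dec} and~\ref{lem:mix}, the hypothesis of Lemma~\ref{lem:exact} holds with $D=nk$ and $\delta=O(1/q)$, for fixed $n$ and $m$. This gives a scheme of rate at least $k\ell/(nk+O(1/q))$. Passing to extension fields lets $q$ tend to infinity.
\end{IEEEproof}

\begin{example}
Let $m=4$, $n=6$ and $k=t=3$. We may take $s=1$, so that $\ell=2$ and $H$ is a $3\times6$ matrix of linear polynomials. On the undesired files, three servers see nine row vectors in $\F^6$, with three linear relations among them forced by the degree of $H$. Nine uniformly random vectors in $\F^6$ also satisfy three relations, which is why the servers learn almost nothing. The rate approaches $1/3$, compared with $\Rs=1/6$ and $R^{\mathrm{conj}}_4=216/671<0.322$.
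\end{example}

\section{Upper Bounds for Linear Schemes}\label{sec:upper}

Fix a linear scheme of rate $R$. We renumber the files and the servers by independent, uniformly random permutations, and let expectations include this choice. By privacy, a quantity that depends only on the numbering and on at most $t$ queries has the same expectation whichever file is requested. This remains true if the requested file depends on the numbering. The expectation is also unchanged if we permute the numbers of the files or of the servers.

\subsection{The Code of Undetected Libraries}

For $0\le i\le m$, let
\[
\cM^i=\big\{v\in\F[z]^{m\ell}:\ v \text{ is supported on files } 1,\dots,i,\ \ Q_jv(\alpha_j)=0\ \ \forall j<t\big\}\ .
\]
This is a convolutional code. It has rank $i\ell$, because it contains all multiples of $\prod_{j<t}(z-\alpha_j)$ supported on the first $i$ files. For $r\in[k]$ put $V^i_r=\cM^i_{<r}$, and define
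\[
h=\frac1\ell\,\E\rk Q_t=\frac\kappa R\ ,\qquad
f_i(r)=ir-\frac1\ell\,\E\dim V^i_r\ ,\qquad
g_i(r)=\frac1\ell\,\E\dim Q_tV^i_r(\alpha_t)\ .
\]
Thus $f_i(r)$ measures what $t-1$ responses reveal about $i$ files of degree less than $r$, and $g_i(r)$ measures what one more response adds. Clearly $f_0=g_0=0$ and $0\le g_{i-1}(r)\le g_i(r)\le h$.

\begin{lemma}\label{lem:basic}
We have $(t-1)g_i(r)\le f_i(r)\le(t-1)h$. For $0\le a<i$,
\[
f_i(r)-f_{i-1}(r)\le\frac{(t-1)\,(h-g_a(r))}{i-a}\ .
\]
\end{lemma}
\begin{IEEEproof}
Consider the map that sends a library of degree less than $r$, supported on a given set of files, to the responses of a given set of at most $t$ servers. Its rank is submodular in the set of files and in the set of servers. Its expected rank is therefore concave in the number of files and in the number of servers.

For $i$ files and $t-1$ servers, the expected rank is $\ell f_i(r)$. Each server adds at most $\ell h$, and the $t$-th adds exactly $\ell g_i(r)$. This gives the first claim. Concavity in $i$ gives $f_i(r)-f_{i-1}(r)\le(f_i(r)-f_a(r))/(i-a)$, and the second claim follows from the first.
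\end{IEEEproof}

\subsection{A Recursion in the Number of Files}

Let $\cF^i_r$ be the subcode of $\cM^i$ generated by $V^i_r$, and let $W^i_r=(\cF^i_r)_{<k}$. The elements of $W^i_r$ are valid libraries. This space can be much larger than $V^i_r$, but a single server cannot see the difference:
\begin{equation}\label{eq:eval}
W^i_r(\alpha_j)=V^i_r(\alpha_j)\qquad\text{for all } j\ .
\end{equation}
This is the property of GRS codes on which the converse rests. With $\pi_i$ the projection onto file $i$, put
\[
P_i(r)=\frac1\ell\,\E\dim\pi_iW^i_r\ .
\]

\begin{lemma}\label{lem:key}
For $i\in[m]$ and $r\in[k]$,
\[
(n-t+1)\,g_i(r)\ \ge\ P_i(r)+\sum_{r'=1}^kg_{i-1}(\min\{r,r'\})\ .
\]
\end{lemma}
\begin{IEEEproof}
Let the user request file $i$. Write $W=W^i_r$ and $W_0=W\cap\ker\pi_i$. Let $\Phi$ map an element of $W$ to the responses of servers $t,\dots,n$. By \eqref{eq:eval},
\[
\E\rk\Phi\le(n-t+1)\,\ell\, g_i(r)\ .
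\]
The first $t-1$ responses vanish on $W$, so decodability gives $\ker\Phi\subseteq W_0$.

For $p\in[k]$, let $W_p\subseteq W_0$ be the subspace on which the responses of servers $t,\dots,t+p-1$ vanish. Then $\ker\Phi\subseteq W_k$. For $0\le p<k$ we have
\[
W_p\supseteq\prod_{u=0}^{p-1}(z-\alpha_{t+u})\cdot V^{i-1}_{\min\{r,k-p\}}\ .
\]
Indeed, the vectors on the right lie in $\cF^i_r$, have degree less than $k$, are zero on file $i$, and vanish at $\alpha_t,\dots,\alpha_{t+p-1}$. The product is nonzero at $\alpha_{t+p}$, so
\[
\dim W_p-\dim W_{p+1}=\dim Q_{t+p}W_p(\alpha_{t+p})\ge\dim Q_{t+p}V^{i-1}_{\min\{r,k-p\}}(\alpha_{t+p})\ .
\]
The last term involves only $t$ queries and has expectation $\ell g_{i-1}(\min\{r,k-p\})$. Summing over $p$ and using $\rk\Phi\ge\dim\pi_iW+\dim W_0-\dim W_k$ proves the lemma.
\end{IEEEproof}

To iterate Lemma~\ref{lem:key}, let $J_0=k$, and for $p\ge1$ let $J_p$ be the minimum of $p$ independent uniform elements of $[k]$. Put
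\[
y=\frac{k}{n-t+1}=\frac{\kappa}{1-\tau}<1\ .
\]
Averaging the lemma over $r=J_p$ gives $\E g_i(J_p)\ge\frac yk\E P_i(J_p)+y\,\E g_{i-1}(J_{p+1})$. Hence
\begin{equation}\label{eq:unroll}
h\ \ge\ \E g_i(J_p)\ \ge\ \sum_{u=0}^{i-1}y^{u+1}\,\frac{\E P_{i-u}(J_{p+u})}{k}\ .
\end{equation}
It remains to bound $P_i$ from below. Define
\[
\phi_i=\Big(1-\frac{(t-1)h}{ik}\Big)^+=\Big(1-\frac{\tau}{iR}\Big)^+\ .
\]

\begin{lemma}\label{lem:P}
For $p\ge0$ and $0\le a<i\le m$, with the convention $\phi_i^0=1$,
\begin{align}
\E P_i(J_p)&\ge k\phi_i^{\,p+1}\ ,\label{eq:P1}\\
\E P_i(J_p)&\ge k\phi_i^{\,p}-\frac{(t-1)\,(h-\E g_a(J_p))}{i-a}\ .\label{eq:P2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $e$ be one of the $i\ell$ indices of $\cM^i$, chosen uniformly, and put $\psi=(1-e/k)^+$. By Lemmas~\ref{lem:forney} and~\ref{lem:basic},
\[
\E\psi=1-\frac{f_i(k)}{ik}\ge\phi_i\ .
\]
For $p\ge1$ we have $\Pr[J_p>e\mid e]=\psi^p$.

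The code $\cF=\cF^i_r$ depends only on the \emph{set} of the first $i$ files, and file $i$ is a uniform element of that set. The dimension of $W^i_r$ is at most the sum of the dimensions of its $i$ projections, and the same holds for the rank of $\cF$. Therefore
\begin{equation}\label{eq:avg}
P_i(r)\ge\frac{\E\dim W^i_r}{i\ell}=\E\big[(k-e)\mathbf 1_{e<r}\big]\ ,\qquad
\frac{\E\rk\pi_i\cF}{\ell}\ge\frac{\E\rk\cF}{i\ell}=\Pr[e<r]\ .
\end{equation}
The first inequality gives $\E P_i(J_p)\ge k\,\E\psi^{p+1}$ for all $p\geq0$. Now \eqref{eq:P1} follows from Jensen's inequality.

For \eqref{eq:P2}, let $\cF'=\cF\cap\ker\pi_i$. All indices of $\cF$ are less than $r$, so Lemma~\ref{lem:forney} gives
\[
\dim\cF_{<k}-\dim\cF_{<r}=(k-r)\rk\cF\ ,\qquad \dim\cF'_{<k}-\dim\cF'_{<r}\le(k-r)\rk\cF'\ .
\]
Subtracting, we get $\dim\pi_iW^i_r\ge\dim\pi_iV^i_r+(k-r)\rk\pi_i\cF$. Since $V^i_r\cap\ker\pi_i=V^{i-1}_r$,
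\begin{equation}\label{eq:leak}
\frac1\ell\,\E\dim\pi_iV^i_r=r-\big(f_i(r)-f_{i-1}(r)\big)\ .
\end{equation}
Together with \eqref{eq:avg}, this yields
\[
P_i(r)\ge r+(k-r)\Pr[e<r]-\big(f_i(r)-f_{i-1}(r)\big)\ .
\]
The sum of the first two terms equals $k$ for $r=k$, and is always at least $k\Pr[e<r]$. Its average over $r=J_p$ is therefore at least $k\phi_i^p$, again by Jensen's inequality. The last term is bounded by Lemma~\ref{lem:basic}.
\end{IEEEproof}

\subsection{Bounds on the Rate}

\begin{theorem}\label{thm:explicit}
The rate $R$ of every linear PIR scheme satisfies
\[
\frac\kappa R\ \ge\ \sum_{u=1}^m\left[\frac{\kappa}{1-\tau}\left(1-\frac{\tau}{(m-u+1)R}\right)^+\right]^u\ .
\]
\end{theorem}
\begin{IEEEproof}
Insert \eqref{eq:P1} into \eqref{eq:unroll} with $i=m$ and $p=0$.
\end{IEEEproof}

For $t=1$, Theorem~\ref{thm:explicit} is the bound of \cite{BU}. In general it gives a gain of the right order when $R^\star$ is constant, but with too large a coefficient. The sharp coefficient is obtained in two passes. We first use \eqref{eq:P1} to show that $g_a$ is already close to $h$ for $a=\lceil m/2\rceil$, and then insert this into \eqref{eq:P2}. The calculation is given in the Appendix.

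\begin{theorem}\label{thm:converse}
The rate $R$ of every linear PIR scheme satisfies
\[
R\le\Rs+\frac{\kappa\tau}{mR}+\left(\frac{32}{mR}\right)^2\ .
\]
\end{theorem}

Theorem~\ref{thm:scheme} improves on $\Rs$ only while $m$ is at most of order $kt/\nu$. The same recursion shows that this is the true scale on which the gain disappears.

\begin{proposition}\label{prop:cutoff}
Let $L=\lceil 2kt/\nu\rceil$. For $m\ge L$ we have $C_m\le\Rs\big(1+2^{-\lfloor m/L\rfloor}\big)$.
\end{proposition}
\begin{IEEEproof}
Assume that $R>\Rs$, so that $k-\nu h>0$. The numbers $\delta_i=h-g_i(1)$ are nonnegative and nonincreasing, and $\delta_0=h$. The space $V^i_1$ consists of constant vectors, so $P_i(1)=k(1-f_i(1)+f_{i-1}(1))$ by \eqref{eq:leak}. Lemma~\ref{lem:key} with $r=1$ becomes
\[
k-\nu h+\nu\delta_i\le k\big(f_i(1)-f_{i-1}(1)\big)+k(\delta_{i-1}-\delta_i)\ .
\]
We sum over $a<i\le a+L$ and use $f_{a+L}(1)-f_a(1)\le(t-1)\delta_a$ from Lemma~\ref{lem:basic}. This gives
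\[
k-\nu h+\nu\delta_{a+L}\le\frac{kt}{L}\,\delta_a\le\frac{\nu}{2}\,\delta_a\ .
\]
Iterating, $k-\nu h\le\nu h\,2^{-\lfloor m/L\rfloor}$. Since $k/(\nu h)=R/\Rs$, the claim follows.
\end{IEEEproof}

\section{The Linear Capacity}\label{sec:capacity}

The number $\Rh$ in \eqref{eq:Rhat} is the positive solution of $(m-1)R(R-\Rs)=\kappa\tau$.

\begin{theorem}\label{thm:main}
For every GRS storage code with $n\ge k+t$ and every $m\ge2$,
\[
\frac{\lfloor n\Rh\rfloor}{n}\ \le\ C_m\ \le\ \Rh+\left(\frac{32}{m\Rh}\right)^2\ .
\]
\end{theorem}
\begin{IEEEproof}
If a scheme has rate $R>\Rh$, then $\Rs+\kappa\tau/(mR)\le\Rh$. The upper bound thus follows from Theorem~\ref{thm:converse}.

For the lower bound, put $\ell=\lfloor n\Rh\rfloor$ and $s=\ell-\nu\ge0$. Then $(m-1)s\ell\le k(t-1)$. If $s\le t-1$, Theorem~\ref{thm:scheme} applies. If $s\ge t$, then $s<\ell<k$, so $(k-s)(s-t+1)\ge0$. This implies
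\[
(m-1)\ell\le\frac{k(t-1)}s\le k+t-1-s=n-\ell\ .
\]
Downloading the whole library from $k$ servers then has rate $1/m\ge\ell/n$.
\end{IEEEproof}

\begin{corollary}\label{cor:sub}
If $\Rs\ge c>0$, then
\[
C_m=\Rs+\frac{\kappa\tau}{m\Rs}+O\left(\frac1{m^2}+\frac1n\right),
\]
with a constant that depends only on $c$.
\end{corollary}
\begin{IEEEproof}
We have $\Rh\geq c$ and $\Rh-\Rs=\kappa\tau/((m-1)\Rh)=\kappa\tau/(m\Rs)+O(m^{-2})$.
\end{IEEEproof}

\begin{corollary}\label{cor:crit}
Let $k=t=n/2$ with $n\ge4$. Then
\[
C_m=\frac1{2\sqrt m}+O\left(\frac1m+\frac1n\right).
\]
For every $m\ge3$ we have $C_m>\Rc$ for all large even $n$. For $m=n$ we have $C_m/\Rc\ge\sqrt n/4-O(1)$.
\end{corollary}
\begin{IEEEproof}
Here $\Rs=1/n$ and $\kappa\tau=1/4-1/(2n)\ge1/8$. Hence $\Rh=1/(2\sqrt{m-1})+O(1/n)$ and $(m\Rh)^2\ge m/8$, which gives the first claim. From $(1-\Rs)^m\le1/(1+m\Rs)$ we get $\Rc\le1/n+1/m$. The other claims follow, since $2\sqrt{m-1}<m$ for $m\ge3$.
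\end{IEEEproof}

\begin{example}
Let $n=20$ and $k=t=10$, so that $\Rs=0.05$. Theorem~\ref{thm:scheme} gives the following rates.
\begin{center}
\begin{tabular}{c|ccc}
$m$ & $8$ & $16$ & $46$\\ \hline
$s$ & $3$ & $2$ & $1$\\
$(\nu+s)/n$ & $0.200$ & $0.150$ & $0.100$\\
$\Rc$ & $0.149$ & $0.089$ & $0.055$
\end{tabular}
\end{center}
For parameters this small, Theorem~\ref{thm:explicit} is the useful upper bound. Take $m=16$ and $R=0.2$. Its left side is $2.5$, and the first six terms on the right already add up to more than $2.504$. The left side decreases with $R$ and the right side increases, so $0.15\le C_{16}\le0.2$.
\end{example}

\section{Byzantine Servers and Streaming}\label{sec:byz}

Suppose that up to $n_b$ servers may answer incorrectly and up to $n_u$ may not answer, as in \cite{TGKFH,SZ}. Put $n'=n-2n_b-n_u$, and assume that $n'\ge k+t$. Zero-error decoding is possible exactly when libraries with different $X^i$ differ in more than $2n_b+n_u$ responses, that is, when any $n'$ correct responses determine $X^i$. We count the download from all $n$ servers. Let $\nu'$ and $\Rh'$ be defined like $\nu$ and $\Rh$, with $n'$ in place of $n$.

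\begin{corollary}
In this model, the linear capacity is at least $(\nu'+s)/n$ for every integer $0\le s\le t-1$ with $(m-1)s(\nu'+s)\le k(t-1)$. It is at most
\[
\frac{n'}{n}\left(\Rh'+\Big(\frac{32}{m\Rh'}\Big)^2\right).
\]
\end{corollary}
\begin{IEEEproof}
The $n'$ servers with the smallest expected download form a scheme as in Definition~\ref{def:pir}, and they account for at most a fraction $n'/n$ of the download. This gives the upper bound.

For the lower bound, send the queries \eqref{eq:query} with $\ell=\nu'+s$ to all $n$ servers. Lemma~\ref{lem:dec} applies to each set of $n'$ servers, so all these sets decode with probability $1-O(1/q)$. Lemma~\ref{lem:mix} is unchanged. The tuples added in Lemma~\ref{lem:exact} contain at least $n'-t\ge k$ identity matrices among any $n'$ servers.
\end{IEEEproof}

\begin{remark}
The queries can be reused for successive groups of $\ell$ stripes, so the gain carries over to streaming. For bursts of $\epsilon$ lost blocks and a decoding window of $N$ blocks, the rate of the scheme in \cite{HFWH} approaches $(1-\epsilon/N)\Rs$. It is also observed there that each server may instead encode its own responses against bursts. Doing so with a diagonally interleaved systematic $(N,N-\epsilon)$ MDS code, on top of the scheme of Theorem~\ref{thm:scheme}, gives rates approaching $(1-\epsilon/N)(\Rs+s/n)$ for long files.
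\end{remark}

\section{Conclusion}

We have determined the linear capacity of PIR from GRS-coded, colluding servers up to an additive error of $1/n+O((m\Rh)^{-2})$. In large systems, a finite library allows a polynomial gain over the star product scheme. The gain persists until the number of files is of order $kt/\nu$, and up to the stated error it is collected by a random change of basis in each query.

The exact linear capacity for small $m$ remains open. It is also open whether nonlinear schemes, or MDS storage codes without the property \eqref{eq:eval}, can do better.

\section*{Appendix}
\section*{Proof of Theorem~\ref{thm:converse}}

Put
\[
\varepsilon=\frac1{mR}\ ,\qquad\beta=\tau\varepsilon\ ,\qquad R_0=\Rs+\kappa\beta\ ,
\]
so that $\phi_i=(1-\beta m/i)^+$. We must show that $R\le R_0+1024\varepsilon^2$. Since $R\le1$, we have $\varepsilon\ge1/m$, and we may assume that $\varepsilon<1/32$ and $R>R_0$. In particular, $m>32$. Define
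\[
\Sigma=\sum_{0\le p\le m/4}y^{p+1}\phi_{m-p}^{\,p}\ .
\]

\begin{lemma}\label{lem:sigma}
If $\Sigma\le(1+\gamma)h$ for some $\gamma\ge0$, then $R\le R_0+2\gamma R+256\varepsilon^2$.
\end{lemma}
\begin{IEEEproof}
For $p\le m/4$ we have $\beta m/(m-p)\le\beta+4\beta p/(3m)$, and hence $\phi_{m-p}\ge(1-\beta)(1-2\beta p/m)$. Let $\omega=16\varepsilon/m$. Since $\omega\ge2\beta/m$, Bernoulli's inequality gives
\[
\phi_{m-p}^{\,p}\ge(1-\beta)^p(1-\omega p^2)^+\ .
\]
Since also $\omega\ge16/m^2$, the right side vanishes for $p>m/4$. For every $w$ with $0\le w\le y(1-\beta)$, it follows that
\begin{equation}\label{eq:sig}
\Sigma\ge y\sum_{p\ge0}w^p(1-\omega p^2)\ge\frac y{1-w}\left(1-\frac{2\omega}{(1-w)^2}\right).
\end{equation}

Let $R'=\max\{R_0,R/2\}\le R$. We claim that
\[
\Sigma\ge\frac\kappa{R'}\left(1-\frac{2\omega}{R'^2}\right).
\]
If $R'\le1-\tau$, this follows from \eqref{eq:sig} with $w=1-R'/(1-\tau)$, which is admissible because $1-y(1-\beta)=R_0/(1-\tau)$. Otherwise it follows from $\Sigma\ge y\ge\kappa/R'$.

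Now $2\omega/R'^2\le128\varepsilon^2/R$ and $h=\kappa/R$. The hypothesis therefore gives
\[
R-128\varepsilon^2\le(1+\gamma)R'\le R'+\gamma R\ .
\]
The lemma follows for either value of $R'$.
\end{IEEEproof}

\emph{Case 1: $\Rs<R/2$.} For $p\le m/4$ we have $\phi_{m-p}\ge1-4\varepsilon/3$. Theorem~\ref{thm:explicit} thus gives $h\ge(1-4\varepsilon/3)\Sigma$, and Lemma~\ref{lem:sigma} applies with $\gamma=2\varepsilon$:
\begin{equation}\label{eq:crude}
R\le R_0+4\varepsilon R+256\varepsilon^2\ .
\end{equation}
Since $\kappa\tau\le1/4$ and $\varepsilon<1/32$, the right side is at most $R/2+\varepsilon/4+R/8+8\varepsilon$. Hence $R\le22\varepsilon$. Inserting this into \eqref{eq:crude} gives $R\le R_0+344\varepsilon^2$.

\emph{Case 2: $\Rs\ge R/2$.} Let $\mu=y/(1-y)=\kappa/\Rs$. Then
\[
\sum_{u\ge0}y^{u+1}=\mu\ ,\qquad\sum_{u\ge0}uy^{u+1}=\mu^2\ ,\qquad h\le\mu\le2h\ ,\qquad2\mu+1\le\frac2{\Rs}\le\frac4R\ .
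\]
Put $a=\lceil m/2\rceil$. For $u\le m/4$ we have $\phi_{a-u}\ge1-4\varepsilon$, so that
\[
\phi_{a-u}^{\,p+u+1}\ge1-4\varepsilon(p+u+1)\ .
\]
For $u>m/4$ the right side is negative, because $\varepsilon m\ge1$. By \eqref{eq:unroll} and \eqref{eq:P1},
\[
\E g_a(J_p)\ge\sum_{u\ge0}y^{u+1}\big(1-4\varepsilon(p+u+1)\big)=\mu-4\varepsilon\mu(p+1+\mu)\ .
\]
As $h\le\mu$, this gives $h-\E g_a(J_p)\le4\varepsilon\mu(p+1+\mu)$.

For $p\le m/4$ we have $m-p-a\ge m/5$. Moreover, $(t-1)/(km)=\beta/h\le\varepsilon/h$. So \eqref{eq:P2} yields
\[
\frac{\E P_{m-p}(J_p)}k\ge\phi_{m-p}^{\,p}-\frac{5\varepsilon}{h}\cdot4\varepsilon\mu(p+1+\mu)\ge\phi_{m-p}^{\,p}-40\varepsilon^2(p+1+\mu)\ .
\]
We insert this into \eqref{eq:unroll} for $\E g_m(J_0)$, dropping the nonnegative terms with summation index above $m/4$. The result is
\[
h\ge\Sigma-40\varepsilon^2\mu(2\mu+1)\ge\Sigma-\frac{320\varepsilon^2}{R}\,h\ .
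\]
Lemma~\ref{lem:sigma} with $\gamma=320\varepsilon^2/R$ gives $R\le R_0+896\varepsilon^2$. This completes the proof.\hfill$\blacksquare$

\end{document}
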